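\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{observation}[definition]{Observation}

\title{Infinite subgame perfect equilibrium\\in the whole Borel hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An infinite game with perfect information may have no subgame perfect equilibrium, even with two players and three outcomes. Le Roux showed that one preference pattern is responsible for this, provided that the outcome function lies in the Hausdorff difference hierarchy, and that the preferences are linear or the players are two. This article removes both provisos. For any set of players with strict weak orders over finitely many outcomes, all Borel games have a subgame perfect equilibrium if and only if there are no players $a,b_1,\dots,b_n$ and outcomes $y,x_0,\dots,x_n$ such that $x_n \prec_a y \prec_a x_0$ and $x_{i-1} \prec_{b_i} x_i \prec_{b_i} y$ for all $i$. For finitely many players, the same condition characterizes the bounded sets of real payoff vectors that guarantee subgame perfect $\epsilon$-equilibria. It also follows that Le Roux's theorem on linear preferences, Pareto-optimality included, holds for all Borel and quasi-Borel games.
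\end{abstract}

\section{Introduction}

\noindent Games of infinite duration model interactions that have no scheduled end, be it between economic agents or between the components of a reactive system. When the players move in turn and observe all past moves, the standard solution concept is the subgame perfect equilibrium (SPE), a strategy profile that is a Nash equilibrium after every history. This article deals with such games, played on trees with deterministic strategies, and asks which preferences of the players guarantee that an SPE exists.

On finite trees backward induction always yields an SPE~\cite{Kuhn53}. On infinite trees, Martin's determinacy theorem~\cite{Martin75,Martin90} has been used to obtain SPE in two classes of Borel games: multi-player games where everyone just wins or loses, by Ummels and Gr\"adel~\cite{Ummels06,GU08}, and two-player antagonistic games with finitely many outcomes, by Le Roux and Pauly~\cite{LP14}. Some assumption on the preferences is needed, as an example by Solan and Vieille~\cite{SV03} shows. That example rests on the pattern
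\[z \prec_a y \prec_a x \quad\wedge\quad x \prec_b z \prec_b y,\]
which Le Roux~\cite{LR15} named the \emph{SPE killer}.

Le Roux proved that the absence of the SPE killer guarantees an SPE in two cases: linear preferences without infinite ascending chains, and two players with strict weak orders (\textit{i.e.} rankings with ties) over finitely many outcomes. Both theorems require measurability in the Hausdorff difference hierarchy, which in the Baire space amounts to the level $\Delta^0_2$ of the Borel hierarchy. He also showed that the criterion fails for three players with strict weak orders. This leaves two questions: what happens higher in the Borel hierarchy, and what is the right criterion for many players when ties are allowed?

This article answers both. The obstructions are the \emph{killer chains}
\[x_n \prec_a y \prec_a x_0 \quad\wedge\quad x_{i-1} \prec_{b_i} x_i \prec_{b_i} y \ \text{ for all } 1\leq i\leq n.\]
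The case $n=1$ is the SPE killer, and the three-player example of~\cite{LR15} is an instance of $n=2$. Every killer chain yields a game without SPE, drawn below, where the players take turns in deciding whether to stop.

\begin{center}
\begin{tikzpicture}[node distance=1.2cm]
 \node(a){$a$};
 \node(bn)[right of=a]{$b_n$};
 \node(dots)[right of=bn]{$\cdots$};
 \node(b1)[right of=dots]{$b_1$};
 \node(aa)[right of=b1]{$a$};
 \node(bbn)[right of=aa]{$b_n$};
 \node(e)[right of=bbn]{};
 \node(inf)[right of=e]{$x_0$};
 \node(l1)[below of=a]{$y$};
 \node(l2)[below of=bn]{$x_n$};
 \node(l3)[below of=b1]{$x_1$};
 \node(l4)[below of=aa]{$y$};
 \node(l5)[below of=bbn]{$x_n$};
 \draw[->](a)--(bn); \draw[->](bn)--(dots); \draw[->](dots)--(b1);
 \draw[->](b1)--(aa); \draw[->](aa)--(bbn); \draw[dashed](bbn)--(inf);
 \draw[->](a)--(l1); \draw[->](bn)--(l2); \draw[->](b1)--(l3);
 \draw[->](aa)--(l4); \draw[->](bbn)--(l5);
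\end{tikzpicture}
\end{center}

\noindent The main result is the converse (Theorem~\ref{thm:main} and Corollary~\ref{cor:char}): if strict weak orders over finitely many outcomes have no killer chain, every quasi-Borel game using them has an SPE. The set of players and the branching of the tree are arbitrary. Win-lose preferences and antagonistic preferences have no killer chain, so the two Borel results above are special cases. Two consequences concern infinitely many outcomes. First, the theorem of~\cite{LR15} on linear preferences holds for all quasi-Borel games (Corollary~\ref{cor:linear}). Second, for finitely many players, a bounded set of real payoff vectors guarantees $\epsilon$-SPE in all Borel games exactly when it has no killer chain (Corollary~\ref{cor:real}).

Section~\ref{sec:tb} sets the terminology and proves the easy direction. Section~\ref{sec:swo} proves the characterization and shows that it fails for partial orders. Section~\ref{sec:inf} deals with infinitely many outcomes.

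\paragraph{Related works} Another line of research keeps the preferences arbitrary and restricts the discontinuities of the payoffs. With finitely many players and bounded payoffs, $\epsilon$-SPE exist under lower semicontinuity~\cite{FKMSSV10}, under upper semicontinuity~\cite{PS11}, and under common preferences at the limit~\cite{FP16}. One may also restrict the deviations: with finitely many outcomes, some profile always resists deviations at finitely many nodes, in every subgame~\cite{FKMSSV10,BLPR17}.

The closest work in terms of method is by Flesch and Predtetchinski~\cite{FP17}. They describe the SPE plays of a given Borel game with finitely many payoffs as the survivors of a transfinite elimination, which may leave no survivor. Brice, Raskin and van den Bogaard~\cite{BRB21} express this elimination through requirements and consistent plays, and their terms are used here. Lemma~\ref{lem:fix} is a variant of one half of this description. Lemma~\ref{lem:limit} adapts the use of monotonic plays in~\cite{FKMSSV10}, and the device of merging inferior outcomes into a common worst one comes from~\cite{LR15}. The new ingredients are the analysis of the first step at which the elimination goes wrong (Lemma~\ref{lem:reduction}) and the descent built on it (Theorem~\ref{thm:main}).

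\section{Technical background}\label{sec:tb}

\noindent Trees may have leaves in this article. This is only a convenience, since a leaf can be replaced with a single infinite branch. The axiom of choice is assumed.

\begin{definition}[Tree, play, subtree]
Let $\sqsubseteq$ be the prefix order on finite sequences.
\begin{itemize}
\item A tree $T$ is a set of finite sequences, called nodes, that has a $\sqsubseteq$-least element, the root, and contains every sequence lying between two of its nodes. The children of a node are its one-step extensions in $T$. A node is inner if it has a child, and a leaf otherwise.
\item A play is a maximal $\sqsubseteq$-chain of nodes. The set $[T]$ of the plays has the topology generated by the sets $\{p\in[T]\mid \gamma\in p\}$ for $\gamma\in T$.
\item A subtree of $T$ is a tree $Q\subseteq T$ whose leaves are leaves of $T$. Each play of $Q$ is identified with the unique play of $T$ that contains it. A node of $Q$ is cut if one of its children in $T$ is not in $Q$.
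\end{itemize}
\end{definition}

\noindent The quasi-Borel subsets of $[T]$ form the least class that contains the open sets and is closed under complement, countable union, and union of families whose members lie in pairwise disjoint open sets. They include the Borel sets, coincide with them if $T$ is countable, and are preserved by continuous preimages. Martin~\cite{Martin75,Martin90} proved that in a two-player win-lose game with perfect information, played on any tree and with a quasi-Borel winning set, one of the players has a winning strategy.

\begin{definition}[Game, equilibrium]
A game $G$ consists of a set $A$ of players, a set $O$ of outcomes, a preference relation $\prec_a$ over $O$ for each $a\in A$, a tree $T$, an owner $d(\gamma)\in A$ for each inner node $\gamma$, and a function $v:[T]\to O$ such that $v^{-1}(x)$ is quasi-Borel for all $x\in O$.
\begin{itemize}
\item An $x$-leaf is a leaf whose play has outcome $x$. The restriction of $G$ to a subtree $Q$ is written $G|Q$. The subgame $G_\gamma$ is the restriction to $\{\delta\in T\mid\gamma\sqsubseteq\delta\}$.
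\item A profile $s$ maps each inner node to one of its children. Following $s$ from a node $\gamma$ induces a play, whose outcome is written $v_s(\gamma)$.
\item Given $s$, a play is available to $a$ at $\gamma$ if it contains $\gamma$ and, from $\gamma$ on, follows $s$ at all inner nodes not owned by $a$. The profile $s$ is an SPE if $v_s(\gamma)\prec_a v(p)$ never holds for a play $p$ available to $a$ at $\gamma$.
\item An SPE $s$ is global-Pareto if, whenever $x$ occurs in $G_\gamma$ and $v_s(\gamma)\prec_a x$ for some $a$, we have $x\prec_b v_s(\gamma)$ for some $b$.
\end{itemize}
\end{definition}

\noindent Note that quasi-Borel measurability is part of the definition of a game.

\begin{definition}[Strict weak order, killer chain]
A strict weak order is a strict partial order in which incomparability is transitive. A killer chain of length $n\geq 1$ consists of players $a,b_1,\dots,b_n$, not necessarily distinct, and outcomes $y,x_0,\dots,x_n$ such that $x_n\prec_a y\prec_a x_0$ and $x_{i-1}\prec_{b_i}x_i\prec_{b_i}y$ for all $1\leq i\leq n$. The outcome $y$ is its pivot.
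\end{definition}

\noindent A \emph{stopping game} is a game whose inner nodes form a single infinite play, each of them having exactly one leaf as a child. Choosing this leaf is called stopping. The game is \emph{periodic} if the owners and the outcomes of the leaves repeat periodically. The proposition below extends the examples of~\cite{SV03} and~\cite{LR15}.

\begin{proposition}\label{prop:necessary}
If the preferences have a killer chain, some periodic stopping game using them has no SPE.
\end{proposition}

\begin{proof}
Consider the game from the introduction, with period $(a,y),(b_n,x_n),\dots,(b_1,x_1)$ and with outcome $x_0$ for the infinite play. Let us speak of $y$-nodes and $x_i$-nodes according to the position in the period, and assume that $s$ is an SPE.

If $s$ stops at some $y$-node, it stops at no earlier $x_i$-node: at the last such stop, $b_i$ would obtain $y$ by continuing. So if $s$ stops at infinitely many $y$-nodes, it stops nowhere else, and $a$ improves from $y$ to $x_0$ by never stopping. Hence from some period on $s$ stops at no $y$-node. In these periods it stops at no $x_n$-node, for otherwise $a$ would rather stop just before. Then it stops at no $x_{n-1}$-node, for otherwise $b_n$ would rather stop just before, and so on down to the $x_1$-nodes. So the induced outcome is eventually $x_0$, and $b_1$ would rather stop, a contradiction.
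\end{proof}

\section{Many players with strict weak order preferences}\label{sec:swo}

\noindent Until the end of the proof of Theorem~\ref{thm:main}, the set $O$ is finite and the $\prec_a$ are strict weak orders over $O$ without a killer chain. Let us represent them by functions $u_a:O\to\{1,\dots,N\}$, so that $x\prec_a z$ iff $u_a(x)<u_a(z)$. The absence of killer chains is used only through the following lemma.

\begin{lemma}\label{lem:closure}
For all $a\in A$ and $y\in O$ there is a set $C\subseteq O\setminus\{y\}$ such that:
\begin{enumerate}
\item $\{x\in O\mid u_a(x)>u_a(y)\}\subseteq C\subseteq\{x\in O\mid u_a(x)\geq u_a(y)\}$.
\item If $x\in C$ and $x\prec_b z\prec_b y$ for some $b\in A$, then $z\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ consist of the last terms of the sequences $x_0,\dots,x_n$, with $n\geq 0$, such that $y\prec_a x_0$ and for all $i\geq 1$ some player $b_i$ has $x_{i-1}\prec_{b_i}x_i\prec_{b_i}y$. Such a last term differs from $y$, and $x_n\prec_a y$ would complete a killer chain.
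\end{proof}

\noindent In view of Section~\ref{sec:inf}, let us allow the games to use one extra outcome $\bot\notin O$, with $u_a(\bot):=0$ for all $a$. For a play $p$ let us write $u_a(p)$ for $u_a(v(p))$.

\begin{definition}[Live game, proper profile, cap]
A game is live if every node lies on a play with outcome in $O$. A profile $s$ is proper if $v_s(\gamma)\in O$ for all $\gamma$. A cap is a family $t=(t_a)_{a\in A}$ in $\{1,\dots,N\}$, and a $t$-SPE is an SPE for the preferences represented by the functions $\min(u_a,t_a)$.
\end{definition}

\noindent The goal is to show that every live game has a proper SPE. The proof raises, step by step, what the players demand at their nodes. If this process ends well, it yields an equilibrium. Otherwise its first bad step yields a new counterexample, in which some outcome $y$ occurs only at leaves, and declining these leaves infinitely often leads into the set $C$ of Lemma~\ref{lem:closure}. This can be repeated, each time with an outcome from the intersection of the previous sets $C$, which contradicts the finiteness of $O$.

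Until Lemma~\ref{lem:reduction} included, let us fix a live game $G$ whose root is inner, a cap $t$, and a set $K\subseteq O$.

\begin{definition}[Requirement, threat]
A requirement $\lambda$ maps each inner node $\gamma$ to an integer with $1\leq\lambda(\gamma)\leq t_{d(\gamma)}$. An outcome $x$ meets $\lambda$ at $\gamma$ if $u_{d(\gamma)}(x)\geq\lambda(\gamma)$. A play $p$ is $\lambda$-consistent from a node $\delta\in p$ if $v(p)$ meets $\lambda$ at all inner nodes $\gamma\in p$ with $\delta\sqsubseteq\gamma$.

A $\lambda$-threat of player $a$ and level $k\in\{1,\dots,t_a\}$ is a function $\tau$ that maps each node in a set $D\subseteq d^{-1}(a)$ to one of its children, such that $u_a(p)\geq k$ holds for the following plays $p$.
\begin{itemize}
\item[(T1)] The plays that, for some $\gamma\in D$, are $\lambda$-consistent from $\tau(\gamma)$ and have no node in $D$ after $\gamma$.
\item[(T2)] The plays with infinitely many nodes in $D$.
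\end{itemize}
The threat is effective if $\lambda(\gamma)<k$ for some $\gamma\in D$. Raising $\lambda$ by this threat means replacing $\lambda(\gamma)$ with $\max(\lambda(\gamma),k)$ for all $\gamma\in D$.
\end{definition}

\noindent Consistent plays never have outcome $\bot$, since requirements are positive and live games have no $\bot$-leaves.

\begin{lemma}\label{lem:fix}
Assume that there is a $\lambda$-consistent play from every inner node, and that no $\lambda$-threat is effective. Then every play that is $\lambda$-consistent from the root is induced by a proper $t$-SPE.
\end{lemma}

\begin{proof}
For a node $\gamma$ with owner $a$ and a child $\delta$ of $\gamma$, let us define a win-lose game $H(\gamma,\delta)$ between $a$ and a referee. They build a play $p$ of $G$ node by node, starting at $\delta$. At each of her nodes, $a$ either \emph{intervenes} by choosing the child, or \emph{passes}. After a pass, and at the nodes of the other players, the referee chooses the child. The referee wins if both conditions below hold.
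\begin{itemize}
\item[(R1)] $\min(u_a(p),t_a)\leq\lambda(\gamma)$.
\item[(R2)] If there are finitely many interventions, $p$ is $\lambda$-consistent from the child chosen by the last one, or from $\delta$ if there is none.
\end{itemize}
The play $p$ depends continuously on the run of $H(\gamma,\delta)$. Condition (R2) fails iff, for some outcome $x$ and some $n$, we have $v(p)=x$, the $n$-th node of $p$ from $\delta$ on is an inner node where $x$ does not meet $\lambda$, and no intervention occurs there or later. So the winning set is quasi-Borel, and $H(\gamma,\delta)$ is determined.

Let us show that the referee has a winning strategy. If $\lambda(\gamma)=t_a$, he wins by following a consistent play from $\delta$ and picking a new one after each intervention. Otherwise, assume that $a$ has a winning strategy. Each node of $G$ is reached by at most one partial run that agrees with this strategy. Let $D$ consist of $\gamma$ and of the nodes thus reached where the strategy intervenes. Let $\tau(\gamma):=\delta$, and let $\tau$ follow the interventions on the rest of $D$. Every play as in (T1) or (T2) comes from a run that agrees with the strategy and satisfies (R2), so it violates (R1). Hence $\tau$ is an effective threat of level $\lambda(\gamma)+1$, a contradiction. Let us fix a winning strategy of the referee in each $H(\gamma,\delta)$.

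Let us now give each node a \emph{plan}, which is a play that is $\lambda$-consistent from this node. The plan of the root is the given play, and a child lying on the plan of its parent inherits this plan. A move from $\gamma$ to any other child $\delta$ is a \emph{departure} by $a:=d(\gamma)$. After each departure one auxiliary game is in force, as follows. If the previous departure was also by $a$, and if the game $H(\gamma_0,\delta_0)$ in force satisfies $\lambda(\gamma_0)\leq\lambda(\gamma)$, this game stays in force and the move to $\delta$ counts as an intervention. In all other cases a fresh run of $H(\gamma,\delta)$ starts. The plan of $\delta$ is the play obtained if, in the game in force, $a$ passes from now on and the referee follows his strategy. It is $\lambda$-consistent from $\delta$ by (R2). Later moves along this plan count as passes and moves of the referee.

Let $s$ follow the plans. It is proper and induces the given play. Let $p$ be available to $a$ at some node, and different from the plan $q$ of this node. Let $\gamma$ be the node where $p$ leaves $q$. From there on, all departures along $p$ are by $a$. The bound in (R1) of the game in force is at most $\lambda(\gamma)$ after the first of them, and it decreases strictly at each later fresh start. So one game eventually stays in force, and $p$ comes from a run of it that the referee wins. Therefore $\min(u_a(p),t_a)\leq\lambda(\gamma)\leq\min(u_a(q),t_a)$.
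\end{proof}

\noindent The existence of consistent plays has to be maintained along a transfinite sequence of raises. The stronger property below is suited to this.

\begin{definition}[Safe edge, good play, sound requirement]
Let $Y_\lambda(\gamma)$ be the set of the outcomes in $K$ of the plays that are $\lambda$-consistent from $\gamma$.
\begin{itemize}
\item The edge from $\gamma$ to a child $\delta$ is $\lambda$-safe if all outcomes in $Y_\lambda(\delta)$ meet $\lambda$ at $\gamma$, equivalently if $Y_\lambda(\delta)\subseteq Y_\lambda(\gamma)$.
\item A play is $\lambda$-good from $\gamma$ if its outcome is in $K$, it is $\lambda$-consistent from $\gamma$, and its edges from $\gamma$ on are $\lambda$-safe.
\item The requirement $\lambda$ is sound if there is a $\lambda$-good play from every inner node.
\end{itemize}
\end{definition}

\noindent Two facts follow directly from the definition. If $\lambda\leq\lambda'$ then $Y_{\lambda'}(\gamma)\subseteq Y_\lambda(\gamma)$. If the edge from $\gamma$ to $\delta$ is $\lambda$-safe, a play that is $\lambda$-good from $\delta$ is also $\lambda$-good from $\gamma$.

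\begin{lemma}\label{lem:limit}
Let $\eta$ be a limit ordinal. The supremum $\lambda$ of a non-decreasing sequence $(\lambda_\zeta)_{\zeta<\eta}$ of sound requirements is sound.
\end{lemma}

\begin{proof}
Let $\gamma_0$ be an inner node. Among the pairs $(\gamma,\zeta)$ where $\zeta<\eta$ and $\gamma$ is an inner node reachable from $\gamma_0$ by zero or more $\lambda$-safe edges, pick one for which $Y:=Y_{\lambda_\zeta}(\gamma)$ has least cardinality. Let $p$ be $\lambda_\zeta$-good from $\gamma$, so $Y_{\lambda_\zeta}(\delta)\subseteq Y$ for all $\delta\in p$ from $\gamma$ on. It suffices to show that $p$ is $\lambda$-good from $\gamma$.

Let $\delta$ be an inner node of $p$ from $\gamma$ on, and assume inductively that the edges between $\gamma$ and $\delta$ are $\lambda$-safe. Pick $\xi$ with $\zeta\leq\xi<\eta$ and $\lambda_\xi(\delta)=\lambda(\delta)$. Then $Y_{\lambda_\xi}(\delta)\subseteq Y$, with equality by minimality, so all outcomes in $Y$ meet $\lambda$ at $\delta$. This applies to $v(p)$. It also applies to the outcomes in $Y_\lambda(\delta')\subseteq Y$, where $\delta'$ is the next node of $p$, so the edge from $\delta$ to $\delta'$ is $\lambda$-safe.
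\end{proof}

\noindent So soundness can only be lost at a successor step. The next lemma extracts from such a step a game of the following kind.

\begin{definition}[Truncation]
A $K$-truncation of $G$ is a live game $G'$ whose root is inner, and some of whose leaves are declared dummy, such that:
\begin{itemize}
\item The inner nodes of $G'$ are inner nodes of $G$, with the same owners. Those without a dummy child have the same children as in $G$.
\item The dummy leaves have outcomes in $K$. The plays of $G'$ that do not end in a dummy leaf are plays of $G$, with the same outcomes.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reduction}
Assume that every inner node of $G$ lies on a play with outcome in $K$, but that no proper $t$-SPE of $G$ induces an outcome in $K$ at the root. Then there are a player $a$, an outcome $y\in K$ with $u_a(y)<t_a$, and a $K$-truncation $G'$ of $G$ with the two properties below, where
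\[t'_a:=u_a(y)+1\qquad\text{and}\qquad t'_b:=\min(t_b,u_b(y))\ \text{ for } b\neq a.\]
\begin{enumerate}
\item\label{red:1} No infinite play of $G'$ has outcome $y$, and $u_a(p)>u_a(y)$ for every play $p$ of $G'$ that contains infinitely many parents of $y$-leaves.
\item\label{red:2} Let $Q$ be a subtree of $G'$, and let $s$ be a proper $t'$-SPE of $G'|Q$ such that $u_{d(\gamma)}(v_s(\gamma))\geq t'_{d(\gamma)}$ at every cut node $\gamma$. Then for every inner node $\gamma$ of $Q$ we have $v_s(\gamma)\notin K$, and $d(\gamma)$ strictly prefers $v_s(\gamma)$ to the outcome of each dummy child of $\gamma$ in $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the first unsound requirement.} The constant requirement $\lambda_0:=1$ is sound by the first assumption. If $\lambda_\zeta$ is sound, there is an effective $\lambda_\zeta$-threat, by Lemma~\ref{lem:fix} and the second assumption. Let us pick one of least level and raise $\lambda_\zeta$ by it to obtain $\lambda_{\zeta+1}$. At limit ordinals let us take suprema. A strictly increasing sequence of requirements cannot run through all the ordinals, so by Lemma~\ref{lem:limit} we reach an ordinal $\eta$ such that $\lambda:=\lambda_\eta$ is sound and $\lambda':=\lambda_{\eta+1}$ is not. Let $\tau$ be the threat used at this step, with player $a$, level $k$ and domain $D$.

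The function $\tau$ is also a threat of level $k-1$, which is not effective by minimality of $k$. So $\lambda\geq k-1$ on $D$. Let us call \emph{raised} the nodes of $D$ where $\lambda$ equals $k-1$. These are the nodes where $\lambda$ and $\lambda'$ differ. Let us call an edge from $\gamma$ to $\delta$ \emph{admissible} if either $\gamma$ is raised and $\delta=\tau(\gamma)$, or $\gamma$ is not raised and the edge is $\lambda$-safe.

Admissible edges are both $\lambda$-safe and $\lambda'$-safe. This is clear if $\gamma$ is not raised. If $\gamma$ is raised, let $p$ be $\lambda$-consistent from $\tau(\gamma)$. If $p$ has no node in $D$ after $\gamma$, then $u_a(p)\geq k$ by (T1). Otherwise $u_a(p)\geq k-1$ by consistency, and $u_a(p)\geq k$ if $p$ is $\lambda'$-consistent from $\tau(\gamma)$.

\medskip\noindent\emph{Step 2: the outcome $y$.} Let $B$ be the set of the nodes from which there is no $\lambda'$-good play. It contains an inner node, and admissible edges lead from $B$ into $B$. For every inner node $\gamma\in B$, a $\lambda$-good play from $\gamma$ has a raised node from $\gamma$ on, since otherwise it would be $\lambda'$-good. Taking the first such node shows the following.
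\begin{equation}\label{eq:reach}
\text{From every inner node of $B$, some raised node is reachable by admissible edges.}
\end{equation}
Pick a raised node $\rho\in B$ for which $Y:=Y_\lambda(\rho)$ has least cardinality. Let $R\subseteq B$ be the set of the inner nodes reachable from $\rho$ by admissible edges, $\rho$ included. The sets $Y_\lambda$ do not grow along admissible edges, so (\ref{eq:reach}) and minimality imply $Y_\lambda(\gamma)=Y$ for all $\gamma\in R$.

We have $u_a\geq k-1$ on $Y$, since $\rho$ is raised. If we had $u_a\geq k$ on $Y$, a $\lambda$-good play from $\rho$ would be $\lambda'$-good, since its outcome is in $Y$ and its nodes $\delta$ from $\rho$ on satisfy $Y_{\lambda'}(\delta)\subseteq Y$. So there is $y\in Y$ with $u_a(y)=k-1<t_a$, and then $t'_a=k$. The outcome $y$ meets $\lambda$ at every node of $R$. Consequently all nodes of $R\cap D$ are raised, and
\begin{equation}\label{eq:cap}
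\lambda'(\gamma)\leq t'_{d(\gamma)}\quad\text{for all }\gamma\in R.
\end{equation}

\medskip\noindent\emph{Step 3: the game $G'$.} Its root is $\rho$, its inner nodes are those of $R$, and it keeps the admissible edges that start in $R$. The other edges starting at a node $\gamma\in R$ are treated as follows. Each dummy leaf receives a \emph{witness}, which is a play of $G$ with the same outcome.
\begin{itemize}
\item If $\gamma$ is not raised and the edge to $\delta$ is not admissible, pick $z\in Y_\lambda(\delta)$ that does not meet $\lambda$ at $\gamma$, and turn $\delta$ into a dummy $z$-leaf. Its witness is chosen $\lambda$-consistent from $\delta$.
\item If $\gamma$ is raised, delete its children other than $\tau(\gamma)$, and give it one fresh child, a dummy $y$-leaf. Its witness is chosen $\lambda$-consistent from $\gamma$.
\end{itemize}
In both cases the outcome of the dummy leaf does not meet $\lambda'$ at $\gamma$, and the witness contains $\gamma$. Let us map each play that ends in a dummy leaf to the witness, and every other play of $G'$ to itself. This map is continuous and preserves outcomes, so $G'$ is quasi-Borel. It is live by (\ref{eq:reach}), so it is a $K$-truncation of $G$.

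Let us prove Property~\ref{red:1}. A play of $G'$ with outcome $y$ and without a dummy leaf would be $\lambda$-consistent from $\rho$. It would contain $\rho\in D$ and follow $\tau$ from there on, so (T1) or (T2) would give $u_a(y)\geq k$, which is false. Moreover the dummy leaves of the first kind are not $y$-leaves, since $y$ meets $\lambda$ on $R$. So $y$ occurs only at the fresh children of raised nodes, and (T2) gives the second half of the property.

\medskip\noindent\emph{Step 4: proof of Property~\ref{red:2}.} Let us show by induction on $\zeta\leq\eta+1$ that
\begin{equation}\label{eq:meets}
v_s(\gamma)\text{ meets }\lambda_\zeta\text{ at }\gamma,\text{ for every inner node }\gamma\text{ of }Q.
\end{equation}
This holds for $\zeta=0$ since $s$ is proper, and it passes to limits. Assume that it holds for some $\zeta\leq\eta$ but not for $\zeta+1$. Let $\sigma$ be the threat used at step $\zeta$, with player $b$, level $j$ and domain $E$. Then $u_b(v_s(\gamma))<j$ for some inner node $\gamma$ of $Q$ that is in $E$. By (\ref{eq:cap}) we have $j\leq\lambda'(\gamma)\leq t'_b$. Since $s$ is a $t'$-SPE,
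\begin{equation}\label{eq:avail}
u_b(q)<j\text{ for every play $q$ of $G'|Q$ available to $b$ at $\gamma$.}
\end{equation}

Starting at $\gamma$, let us follow $\sigma$ at the inner nodes of $Q$ that are in $E$, and $s$ at the others. To see that this stays in $Q$, consider a node $\alpha\in E$ that is inner in $Q$ and is reached in this way. By (\ref{eq:avail}) we have $u_b(v_s(\alpha))<t'_b$, so $\alpha$ is not cut. If $\alpha$ is not raised, $\sigma(\alpha)$ is therefore in $Q$, possibly as a dummy leaf. If $\alpha$ is raised, then $b=a$ and the $y$-leaf at $\alpha$ is available, so $\lambda(\alpha)=u_a(y)<j\leq\lambda_{\zeta+1}(\alpha)$. This forces $\zeta=\eta$, so $\sigma(\alpha)=\tau(\alpha)\in Q$.

We have thus built a play $q$ of $G'|Q$, and $u_b(q)<j$ by (\ref{eq:avail}). By (T2) for $\sigma$, only finitely many inner nodes of $q$ are in $E$. Let $\alpha$ be the last one. From $\sigma(\alpha)$ on $q$ follows $s$, so by (\ref{eq:meets}) its outcome meets $\lambda_\zeta$ at all its inner nodes after $\alpha$. Let us make a case disjunction.
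\begin{itemize}
\item If $q$ does not end in a dummy leaf, it is a play of $G$ that contradicts (T1) for $\sigma$.

\item If $q$ ends in a dummy leaf and $\zeta<\eta$, let $\beta$ be the parent of this leaf and let $p$ be its witness. The play $p$ agrees with $q$ up to $\beta$. It contains $\sigma(\alpha)$, also when $\alpha=\beta$, since the leaf is then of the first kind. At the inner nodes of $p$ after $\beta$, its outcome meets $\lambda$, which is at least $\lambda_{\zeta+1}$. Since $u_b(p)<j$, none of these nodes is in $E$. So $p$ is $\lambda_\zeta$-consistent from $\sigma(\alpha)$ and has no node in $E$ after $\alpha$, which contradicts (T1).

\item If $\zeta=\eta$, then $q$ cannot end in a dummy leaf. Indeed $\alpha$ is raised, so $\sigma(\alpha)=\tau(\alpha)$ is not dummy. The later inner nodes of $q$ are not raised, and at these nodes the outcome of $q$ meets $\lambda$, whereas the outcomes of their dummy children do not.
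\end{itemize}
This proves (\ref{eq:meets}) for $\lambda_{\eta+1}=\lambda'$. The outcome of a dummy leaf does not meet $\lambda'$ at its parent, which gives the claimed strict preference, and shows that $s$ never chooses a dummy leaf. So the play induced by $s$ from an inner node $\gamma$ of $Q$ uses admissible edges only, and it is $\lambda'$-consistent from $\gamma$. It is not $\lambda'$-good from $\gamma$ since $\gamma\in B$, so its outcome is not in $K$.
\end{proof}

\noindent Two more notions are needed to iterate Lemma~\ref{lem:reduction}.

\begin{definition}[Closed set, escape]
A set $K\subseteq O$ is $t$-closed if $x\in K$ and $u_b(x)<u_b(z)<t_b$ imply $z\in K$, for all $b\in A$ and $x,z\in O$.

A $K$-escape of a game $G$ consists of a subtree $Q$ whose root is inner and of a proper SPE $s$ of $G|Q$ such that $v_s(\gamma)\notin K$ for every inner node $\gamma$ of $Q$, and such that for every cut node $\gamma$ there is $x\in K$ with $x\prec_{d(\gamma)}v_s(\gamma)$.
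\end{definition}

\begin{theorem}\label{thm:main}
Let the preferences be strict weak orders without a killer chain over a finite set $O$. Then every live game with outcomes in $O\cup\{\bot\}$ has a proper SPE.
\end{theorem}

\begin{proof}
By induction on $|O|$. There is no live game if $O$ is empty. For the inductive step, we may assume that every live game in which some outcome of $O$ does not occur has a proper SPE.

Let an \emph{obstruction} consist of a live game $G$ whose root is inner, a cap $t$, a set $Z\subseteq O$, and sets $C_z\subseteq O\setminus\{z\}$ for $z\in Z$, subject to the conditions below. There $K:=\bigcap_{z\in Z}C_z$, which means $O$ if $Z$ is empty.
\begin{itemize}
\item[(O1)] $K$ is $t$-closed.
\item[(O2)] For all $z\in Z$, no infinite play has outcome $z$, and every play that contains infinitely many parents of $z$-leaves has its outcome in $C_z$.
\item[(O3)] No proper $t$-SPE of $G$ induces an outcome in $K$ at the root.
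\item[(O4)] $G$ has no $K$-escape.
\item[(O5)] Every inner node lies on a play with outcome in $K$.
\end{itemize}
A live game without a proper SPE is an obstruction, with $Z=\emptyset$ and $t_b=N$ for all $b$. So it suffices to show that every obstruction yields another one with a strictly smaller set $K$.

Given an obstruction, (O3) and (O5) allow us to apply Lemma~\ref{lem:reduction}, which provides $a$, $y$, $t'$ and $G'$. Note that $t'\leq t$. Since $K\cap Z=\emptyset$, we have $y\notin Z$. Let $C_y$ be given by Lemma~\ref{lem:closure} for $a$ and $y$, and let $Z':=Z\cup\{y\}$ and $K':=K\cap C_y$. Then $y\in K\setminus K'$. Let us check the five conditions for $G'$, $t'$, $Z'$ and $K'$.

(O1) Let $x\in K'$ and $u_b(x)<u_b(z)<t'_b$. Then $b\neq a$, since $u_a(x)\geq u_a(y)=t'_a-1$ by Lemma~\ref{lem:closure}. So $u_b(z)<u_b(y)$, and $z\in C_y$ by the same lemma. Also $z\in K$, since $K$ is $t$-closed.

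(O2) For $y$ this follows from Lemma~\ref{lem:reduction}.\ref{red:1} and Lemma~\ref{lem:closure}. For $z\in Z$ it is inherited from $G$: the infinite plays of $G'$ are plays of $G$, and its $z$-leaves are $z$-leaves of $G$ because $z\notin K$.

(O3) This is Lemma~\ref{lem:reduction}.\ref{red:2} applied to the whole tree of $G'$, which has no cut node.

(O4) Let $(Q,s)$ be a $K'$-escape of $G'$. Being an SPE, $s$ is a $t'$-SPE. At a cut node $\gamma$, the owner prefers $v_s(\gamma)\notin K'$ to some outcome in $K'$. Since $K'$ is $t'$-closed, $u_{d(\gamma)}(v_s(\gamma))\geq t'_{d(\gamma)}$, so Lemma~\ref{lem:reduction}.\ref{red:2} applies. Hence $s$ induces no outcome in $K$ at an inner node, and it chooses no dummy leaf. Deleting the dummy leaves from $Q$ thus yields a subtree $Q^\circ$ of $G$, and $s$ is a proper SPE of $G|Q^\circ$. A node $\gamma$ of $Q^\circ$ that is cut in $G$ either was a cut node of $Q$ in $G'$, or has a dummy child in $G'$. In both cases $x\prec_{d(\gamma)}v_s(\gamma)$ for some $x\in K$. So $(Q^\circ,s)$ is a $K$-escape of $G$, a contradiction.

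(O5) No subgame of $G'$ at an inner node has a proper SPE: by Lemma~\ref{lem:reduction}.\ref{red:2} it would be a $K'$-escape without cut nodes, which was just excluded. In particular every inner node of $G'$ has an inner child, since a game with a single move has an SPE. Moreover, by the induction hypothesis, every $z\in Z'$ occurs in every subgame at an inner node, and by (O2) it occurs there at a leaf. So from every inner node we can go to a parent of a $z$-leaf, and then on to an inner child of it. Doing so forever, while cycling through the non-empty finite set $Z'$, builds a play that contains infinitely many parents of $z$-leaves for each $z\in Z'$. Its outcome is in $K'$ by (O2).
\end{proof}

\begin{corollary}\label{cor:char}
Let $A$ be a set of players with strict weak order preferences over a finite set $O$. The following are equivalent.
\begin{enumerate}
\item There is no killer chain.
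\item Every quasi-Borel game using these preferences has an SPE.
\item Every periodic stopping game using these preferences has an SPE.
\end{enumerate}
If there are two players, they are also equivalent to the absence of the SPE killer.
\end{corollary}

\begin{proof}
Games that do not use $\bot$ are live, so $1\Rightarrow 2$ follows from Theorem~\ref{thm:main}. The implication $2\Rightarrow 3$ is trivial, and $3\Rightarrow 1$ is Proposition~\ref{prop:necessary}.

In a shortest killer chain no $b_i$ equals $a$. Otherwise $x_{i-1}\prec_a y$, so $i>1$ and the chain could end at $x_{i-1}$. With two players, all the $b_i$ are therefore the same player $b$, and $x_0\prec_b x_n\prec_b y$ completes an SPE killer.
\end{proof}

\noindent The argument on shortest chains also shows that SPE exist whenever all players but one have win-lose objectives, however the remaining player ranks the finitely many outcomes. For finite $A$ the criterion can be tested in polynomial time, by computing the sets $C$ from the proof of Lemma~\ref{lem:closure}. The observation below shows that the length of the chains cannot be bounded once and for all.

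\begin{observation}
For every $n\geq 1$ there are strict weak orders whose shortest killer chain has length $n$.
\end{observation}

\begin{proof}
Take distinct outcomes $y,x_0,\dots,x_n$ and distinct players $a,b_1,\dots,b_n$. Let $u_a$ be $3$ at $x_0$, $1$ at $x_n$, and $2$ elsewhere. Let $u_{b_i}$ be $3$ at $y$, $1$ at $x_{i-1}$ and at the $x_j$ with $j>i$, and $2$ elsewhere. There is a killer chain of length $n$. The pivot of any killer chain is worth $3$ to some player, so it is $x_0$ or $y$. With pivot $x_0$ the chain would start at $y$ with a step by $a$, which is impossible since $u_a(y)=2$. With pivot $y$ it leads from $x_0$ to $x_n$ through steps by the $b_i$, each of which increases the index by at most one.
\end{proof}

\noindent Corollary~\ref{cor:char} does not extend from strict weak orders to strict partial orders.

\begin{proposition}\label{prop:partial}
Let three players have the strict partial orders generated by
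\[z_2\prec_a y_1,y_2\prec_a x,\qquad x\prec_b z_1\prec_b y_1,\qquad w\prec_b z_2\prec_b y_2,\qquad z_1\prec_c w\prec_c y_1,y_2.\]
There is no killer chain, but some game using these preferences has no SPE.
\end{proposition}

\begin{proof}
A pivot is the middle of a three-element chain of some player and the top of one of some player, so it is $y_1$ or $y_2$, and the killer chain leads from $x$ to $z_2$. Its first step must be $x\prec_b z_1\prec_b y_1$ and its last step must be $w\prec_b z_2\prec_b y_2$, so the pivot would be both $y_1$ and $y_2$.

Consider the stopping game with period $(a,\ast),(b,z_2),(c,w),(b,z_1)$ and outcome $x$ for the infinite play, and replace each leaf $\ast$ with a node where $b$ chooses between $y_1$ and $y_2$. In an SPE, neither $b$ nor $c$ stops before a node where $a$ stops. Indeed, at the last such stop, $c$ would gain by continuing, and $b$ would gain by continuing and then choosing the suitable $y_i$. So $a$ stops only finitely often, for otherwise she could obtain $x$. As in Proposition~\ref{prop:necessary} it follows that eventually nobody stops with $z_2$, hence with $w$, hence with $z_1$. The induced outcome is then $x$, and $b$ would rather stop with $z_1$.
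\end{proof}

\section{Infinitely many outcomes}\label{sec:inf}

\noindent Thanks to the outcome $\bot$, Theorem~\ref{thm:main} extends to outcome sets that are made of finite layers on whose ranking the players agree. The tree is decomposed as in~\cite[Theorem 16]{LR15}.

\begin{theorem}\label{thm:layers}
Let the preferences be strict weak orders, and let $(O_i)_{i<\theta}$ be a partition of $O$ into finite sets, indexed by an ordinal. Assume that no $O_i$ contains a killer chain, and that $\neg(x\prec_a z)$ for all $a\in A$, $x\in O_i$ and $z\in O_j$ with $i<j$. Then every game has an SPE $s$ such that $v_s(\gamma)\in O_{i(\gamma)}$ for all nodes $\gamma$, where $i(\gamma)$ is the least $i$ such that an outcome of $O_i$ occurs in $G_\gamma$.
\end{theorem}

\begin{proof}
The function $i(\cdot)$ does not decrease along edges, and every inner node has a child with the same value. So deleting the edges where it increases splits the tree into subtrees. Let $Q$ be one of them, with value $i$. A play through $\gamma\in Q$ with outcome in $O_i$ stays in $Q$ from $\gamma$ on. So replacing the outcomes outside $O_i$ with $\bot$ turns $G|Q$ into a live game, which has a proper SPE by Theorem~\ref{thm:main}. Let $s$ be the union of these profiles. Then $v_s(\gamma)\in O_{i(\gamma)}$ for all $\gamma$. Let $p$ be available to a player at $\gamma$. If $v(p)\in O_{i(\gamma)}$, then $p$ stays in the subtree of $\gamma$, so it is no improvement. Otherwise $v(p)$ lies in a later layer, so it is no improvement either.
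\end{proof}

\noindent The next corollary is the main theorem of~\cite{LR15} without the restriction to the difference hierarchy.

\begin{corollary}\label{cor:linear}
Let $A$ and $O$ be arbitrary sets and let the $\prec_a$ be strict linear orders over $O$. The following are equivalent.
\begin{enumerate}
\item No $\prec_a$ has an infinite ascending chain, and the SPE killer does not occur.
\item Every quasi-Borel game using these preferences has a global-Pareto SPE.
\item Every quasi-Borel game using these preferences has an SPE.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication $2\Rightarrow 3$ is trivial. For $3\Rightarrow 1$ use Proposition~\ref{prop:necessary}, and note that a player who chooses among the terms of an infinite ascending chain has no best move.

Assume 1. By~\cite[Lemma 15]{LR15}, linear orders without the SPE killer admit a partition of $O$ into linearly ordered blocks with three properties: all players prefer every outcome of a higher block to every outcome of a lower one; on each block any two preferences are equal or opposite; and on each block with several outcomes some two preferences are opposite. Since there are no infinite ascending chains, the blocks are finite, and they are well-ordered from the highest one downwards. No block contains a killer chain: for each $i$ the outcomes $x_{i-1}$ and $x_i$ would lie on the same side of $y$ for $b_i$, hence also for $a$, and so would $x_0$ and $x_n$. Thus Theorem~\ref{thm:layers} provides an SPE $s$. If $x$ occurs in $G_\gamma$ and $v_s(\gamma)\prec_a x$, then $x$ is in the block of $v_s(\gamma)$, and a player opposite to $a$ on this block prefers $v_s(\gamma)$ to $x$.
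\end{proof}

\noindent When the outcomes are payoff vectors in $\mathbb{R}^A$, let $x\prec_a z$ mean $x_a<z_a$. An $\epsilon$-SPE is a profile $s$ such that $v(p)_a\leq v_s(\gamma)_a+\epsilon$ whenever $p$ is available to $a$ at $\gamma$.

\begin{corollary}\label{cor:real}
Let $A$ be finite and let $O\subseteq\mathbb{R}^A$ be bounded. The following are equivalent.
\begin{enumerate}
\item $O$ contains no killer chain.
\item Every game with a Borel-measurable payoff function $v:[T]\to O$ has an $\epsilon$-SPE for all $\epsilon>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume 1 and let $r(x):=(\lfloor x_a/\epsilon\rfloor)_{a\in A}$. The set $r(O)$ is finite. Since $r(x)_a<r(z)_a$ implies $x_a<z_a$, choosing one preimage for each of its elements would turn a killer chain in $r(O)$ into one in $O$. So by Corollary~\ref{cor:char} the game with payoff function $r\circ v$ has an SPE, which is an $\epsilon$-SPE for $v$. Conversely, the game of Proposition~\ref{prop:necessary} has finitely many outcomes, so for small enough $\epsilon$ an $\epsilon$-SPE of it would be an SPE.
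\end{proof}

\noindent Corollary~\ref{cor:char} allows infinitely many players, and Corollary~\ref{cor:real} allows infinitely many outcomes. One cannot allow both. The game below is of a known kind, see~\cite[Section 4.3]{FKMSSV10} and~\cite{CFHP16}.

\begin{observation}
With countably many players and outcomes, a game may have no SPE although all payoffs are in $\{1,2,3\}$ and there is no killer chain.
\end{observation}

\begin{proof}
Consider the stopping game where player $n\in\mathbb{N}$ owns the $n$-th inner node and may stop with outcome $z_n$. She gets $2$ from $z_n$, $3$ from every $z_m$ with $m>n$, and $1$ from all other outcomes, that of the infinite play included. In an SPE at most one player stops, since the earlier of two would rather continue. But then every late enough player would rather stop.

A killer chain would have some $z_n$ as its pivot and start at some $z_m$ with $m>n$. The player of its first step would get $3$ from $z_n$ and $1$ from $z_m$, and there is no such player.
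\end{proof}

\noindent Two questions are not settled here. The first is which criterion replaces killer chains for partial orders. The second concerns exact SPE for finitely many players with strict weak orders over infinitely many outcomes: beyond the cases covered by Theorem~\ref{thm:layers}, does it suffice to exclude killer chains and infinite ascending chains?

\begin{thebibliography}{99}

\bibitem{BRB21} L. Brice, J.-F. Raskin, and M. van den Bogaard. Subgame-perfect equilibria in mean-payoff games. In \emph{CONCUR}, 2021. arXiv:2101.10685.

\bibitem{BLPR17} V. Bruy\`ere, S. Le Roux, A. Pauly, and J.-F. Raskin. On the existence of weak subgame perfect equilibria. In \emph{FoSSaCS}, pages 145--161, 2017. arXiv:1612.01402.

\bibitem{CFHP16} K. Cingiz, J. Flesch, P. J.-J. Herings, and A. Predtetchinski. Doing it now, later, or never. \emph{Games and Economic Behavior}, 97:174--185, 2016.

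\bibitem{FKMSSV10} J. Flesch, J. Kuipers, A. Mashiah-Yaakovi, G. Schoenmakers, E. Solan, and K. Vrieze. Perfect-information games with lower-semicontinuous payoffs. \emph{Mathematics of Operations Research}, 35(4):742--755, 2010.

\bibitem{FP16} J. Flesch and A. Predtetchinski. Subgame-perfect $\epsilon$-equilibria in perfect information games with common preferences at the limit. \emph{Mathematics of Operations Research}, 41(4):1208--1221, 2016.

\bibitem{FP17} J. Flesch and A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. \emph{Mathematics of Operations Research}, 42(4):1162--1179, 2017.

\bibitem{GU08} E. Gr\"adel and M. Ummels. Solution concepts and algorithms for infinite multiplayer games. In \emph{New Perspectives on Games and Interaction}, pages 151--178. Amsterdam University Press, 2008.

\bibitem{Kuhn53} H. W. Kuhn. Extensive games and the problem of information. In \emph{Contributions to the Theory of Games II}. Princeton University Press, 1953.

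\bibitem{LR15} S. Le Roux. Infinite subgame perfect equilibrium in the Hausdorff difference hierarchy. In \emph{TTCS 2015}, LNCS 9541, pages 147--163, 2016. Statements are numbered as in arXiv:1505.06320.

\bibitem{LP14} S. Le Roux and A. Pauly. Infinite sequential games with real-valued payoffs. In \emph{CSL-LICS}, 2014. Extended version: arXiv:1401.3325.

\bibitem{Martin75} D. A. Martin. Borel determinacy. \emph{Annals of Mathematics}, 102:363--371, 1975.

\bibitem{Martin90} D. A. Martin. An extension of Borel determinacy. \emph{Annals of Pure and Applied Logic}, 49:279--293, 1990.

\bibitem{PS11} R. A. Purves and W. D. Sudderth. Perfect information games with upper semicontinuous payoffs. \emph{Mathematics of Operations Research}, 36(3):468--473, 2011.

\bibitem{SV03} E. Solan and N. Vieille. Deterministic multi-player Dynkin games. \emph{Journal of Mathematical Economics}, 39:911--929, 2003.

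\bibitem{Ummels06} M. Ummels. Rational behaviour and strategy construction in infinite multiplayer games. In \emph{FSTTCS}, 2006.

\end{thebibliography}

\end{document}
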